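\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
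\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stochastic NLS with $H^1$-valued noise]
{A stochastic Morawetz inequality and the nonlinear Schr\"odinger equation
with $H^1$-valued noise on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the nonlinear Schr\"odinger equation with a mass-preserving Stratonovich noise
$g(u)\circ dW$, where $g$ is Lipschitz, on a compact Riemannian manifold. On a surface, we
obtain a unique global solution with continuous paths in $H^1$ as soon as $W$ takes values
in $H^1$. In dimension three the same holds for defocusing nonlinearities up to the cubic
one, provided that $g$ is linear, or $W$ has bounded variance, or $W$ takes values in $H^s$
for some $s>1$. Without this proviso there is norm inflation on the sphere. For noises of
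bounded variance and nondegenerate $g$, we also show that the $H^1$ regularity of $W$ is
necessary. The main tool is a Morawetz inequality for It\^o processes.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. Brze\'zniak and Millet \cite[Section 8]{BM} proved that the equation
\begin{equation}\label{snls}
i\,du+\Delta u\,dt=f(u)\,dt+g(u)\circ dW,\qquad u(0)=u_0\in H^1(M),
\end{equation}
has a unique global solution when $M$ is a compact surface, and they left the case of
dimension three open. Our first goal is to treat that case. The second is to determine how
smooth the real Wiener process $W=\sum_je_j\beta_j$ has to be. Its regularity is measured by
\[
\fp=\sum_je_j^2,\qquad \fq=\sum_j|\nabla e_j|^2 .
\]
We call $\fp$ the variance of $W$. The process $W$ is $H^1$-valued if and only if
$\fp,\fq\in L^1$.

We first recall what is known. The theory on $\R^d$ goes back to de Bouard and Debussche
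\cite{dBD99,dBD03}, and the deterministic theory on compact manifolds to Burq, G\'erard and
Tzvetkov \cite{BGT}. In \cite{BM}, $f$ is defocusing or mass-subcritical, the maps $g$ and
$g'$ are Lipschitz, and the hypothesis on $W$ implies $\fp\in L^\infty$ and $\fq\in L^{s_0}$
for some $s_0>1$. For \emph{linear} $g$, Brze\'zniak, Hornung and Weis constructed martingale
solutions in all dimensions \cite{BHW1}. They also proved pathwise uniqueness in dimension
three up to the cubic power \cite{BHW2}, assuming
$\sum_j(|\nabla e_j|_{L^3}+|e_j|_{L^\infty})^2<\infty$; their solutions are weakly continuous
in $H^1$. Tori are studied in \cite{CM} and damped equations on surfaces in \cite{BFZ}. On
$\R^d$, Sauerbrey and van Winden \cite{SvW} allow superlinear $g$. They assume
$\fp\in L^\infty$ and $\fq\in L^{\nu/2}$, where $\nu>2$ if $d=2$ and $\nu\ge3$ if $d=3$. The
mass-critical focusing equation on $\R^d$ is treated by Millet and Roudenko \cite{MR}.

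Our main result, Theorem \ref{thm:main}, gives a unique global solution in
$C([0,\infty);H^1)$ for every Lipschitz $g(z)=\tg(|z|^2)z$ with $\tg$ real and $C^1$, in the
following situations.
\begin{itemize}
\item $d=2$ and $W$ is $H^1$-valued, with no further condition on $W$. The nonlinearity is
defocusing of any polynomial growth, or mass-subcritical, or focusing and cubic with mass
below that of the ground state.
\item $d=3$, $W$ is $H^1$-valued, and either $g$ is linear, or $\fp$ is bounded, or $W$ is
$H^s$-valued for some $s>1$. The nonlinearity is defocusing and at most cubic, or
mass-subcritical.
\end{itemize}
For nonlinear $g$ on a general three-dimensional manifold the result appears to be new even
when $W$ is smooth. Two further results show that the conditions on $W$ are sharp. If $\fp$
is bounded and $g$ is nondegenerate, even a local solution can exist for all data only when
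$W$ is $H^1$-valued (Theorem \ref{thm:nec}). On $S^3$, a nonlinear $g$ and an $H^1$-valued
noise of unbounded variance can produce norm inflation (Theorem \ref{thm:ex}).

The noise feeds energy at a rate bounded by $\int\fq|u|^2+\fp|\nabla u|^2$. For an
$H^1$-valued noise the energy does not control this quantity at a fixed time. We show that
a Morawetz functional adapted to $\fp$ and $\fq$ controls its time integral, and that the
It\^o correction of this functional vanishes. Subtracting it from the energy gives a
Lyapunov function. The three-dimensional weight is a variant of that of Lin and Strauss
\cite{LS}. A different kind of local smoothing, for smooth decaying noise on $\R^d$, was
obtained by Zhang \cite{Z}.

The paper is arranged as follows. Section \ref{sec:nem} contains the assumptions and
pointwise bounds on $\fp$. Section \ref{sec:mor} contains the Morawetz inequality and a
version of the Strichartz estimates of \cite{BGT,BM,BHW2}. In Section \ref{sec:stab} we
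prove a stability estimate. As in \cite{BGT,BHW2} it relies on Yudovich's argument
\cite{Y}; the new point is the use of the Morawetz inequality one derivative lower. The
main theorem is proved in Section \ref{sec:glob}, where, following Kato \cite{K}, the
approximations are bounded in $H^1$ and converge in $L^2$. Section \ref{sec:opt} deals with
optimality.

We do not treat superlinear $g$, nor the mass-critical focusing case in dimension three. We
do not treat supercubic $f$ in dimension three either; to our knowledge this is open on a
general manifold even without noise. Continuous dependence on the data is obtained only in
$H^s$, $s<1$.

\smallskip
\noindent\textbf{Notation.} $M$ is a smooth, compact, connected Riemannian manifold without
boundary, of dimension $d\in\{2,3\}$. We write $|\cdot|_q$ for the $L^q$ norm,
$\la u,v\ra=\Re\int u\bar v$, $\Lambda=(1-\Delta)^{1/2}$ and $\|u\|_s=|\Lambda^su|_2$. For a
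sequence $G=(G_j)$, norms are summed in $\ell^2$. The operators $P_k$, $k\ge0$, form a smooth
Littlewood--Paley decomposition localizing $\Lambda$ at size $2^k$, and
$u_{\le n}=\sum_{k\le n}P_ku=u-u_{>n}$. The notation $dX\preceq a\,dt$ means that
$X-\int a\,dt$ is the sum of a continuous local martingale and a continuous adapted
nonincreasing process; $\succeq$ is defined symmetrically. By It\^o's formula,
$dX\preceq a\,dt$ implies $d\Theta(X)\preceq\Theta'(X)a\,dt$ for increasing concave
$\Theta\in C^2$. Positive constants $c,C$ may vary from line to line.

\section{The Nemytski operators and the noise}\label{sec:nem}

\subsection{Assumptions}
The $\beta_j$ are independent Brownian motions on a filtered probability space satisfying the
usual conditions, and the $e_j$ are real functions. We say that $W$ is $H^s$-valued if
$\sum\|e_j\|_s^2<\infty$. We always suppose that $\fp\in L^3$, which holds if $W$ is
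$H^1$-valued. The next two assumptions are in force throughout.

\begin{assumption}\label{ass:g}
$g(z)=\tg(|z|^2)z$ with $\tg\in C^1([0,\infty);\R)$, and $g$ is globally Lipschitz.
Equivalently, $\tg(r)$ and $r\tg'(r)$ are bounded.
\end{assumption}

\begin{assumption}\label{ass:f}
$f(z)=\tf(|z|^2)z$, where $\tf$ is a finite real linear combination of nonnegative powers of
$r$, with leading term $\lambda r^\sigma$ (we put $\lambda=\sigma=0$ if $f=0$). One of the
following holds.

\noindent\textbf{Case 1.} $\lambda>0$, and $\sigma\le1$ if $d=3$.

\noindent\textbf{Case 2.} $\sigma<2/d$.

\noindent\textbf{Case 3.} $d=2$, $\sigma=1$, $\lambda<0$ and
$|\lambda|\,|u_0|_2^2<|Q|_{L^2(\R^2)}^2$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.
\end{assumption}

The restriction on the mass in Case 3 is used only in Sections \ref{sec:lyap} and
\ref{sec:exist}. The hypothesis on the noise in the main theorem is the following.

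\begin{assumption}\label{ass:W}
$W$ is $H^1$-valued. If $d=3$, then in addition $\tg$ is constant, or $\fp\in L^\infty$, or
$W$ is $H^s$-valued for some $s>1$.
\end{assumption}

Put $m(z)=\tg(|z|^2)^2z$. This map is Lipschitz and $|m|\le C|g|$. The It\^o form of
\eqref{snls} is
\begin{equation}\label{ito}
du=(i\Delta u+F(u))\,dt+\sum_jG_j(u)\,d\beta_j,\quad
F(u)=-if(u)-\tfrac12\fp\,m(u),\quad G_j(u)=-ie_jg(u).
\end{equation}

\begin{definition}
A local solution is a pair $(u,\tau)$, where $\tau$ is a stopping time and $u$ is an adapted
process which is weakly continuous in $H^1$ and satisfies \eqref{ito} in $H^{-1}$ up to and
including time $\tau$, with $u(0)=u_0$. It is global if $\tau=\infty$.
\end{definition}

The paths of a solution are continuous in $L^2$ and locally bounded in $H^1$. For
$R\ge\|u_0\|_1$ put $\tau_R=\tau\wedge\inf\{t:\|u(t)\|_1>R\}$. By lower semicontinuity this
is a stopping time and $\|u\|_1\le R$ on $[0,\tau_R]$.

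\begin{lemma}\label{lem:nem}
If $\|u\|_1,\|v\|_1\le R$, then $|F(u)|_2+|G(u)|_2\le C_R$. If $W$ is $H^1$-valued, then also
\[
\|G(u)\|_{1/2}\le C_R,\qquad \|F(u)-F(v)\|_{-1}+\|G(u)-G(v)\|_{-1}\le C_R|u-v|_2 .
\]
\end{lemma}
\begin{proof}
We have $|f'(z)|\le C(1+|z|^{2\sigma})$, and $1+|u|^{2\sigma}+\fp$ is bounded in $L^3$. The
claims follow from H\"older's inequality and the embeddings $H^1\subset L^6$,
$L^{6/5}\subset H^{-1}$ and $H^1\cdot H^1\subset W^{1,3/2}\subset H^{1/2}$.
\end{proof}

We say that a process $v$ has \emph{coefficients} $(F^v,G^v)$ if
$dv=(i\Delta v+F^v)\,dt+\sum_jG^v_j\,d\beta_j$. Suppose that they are locally bounded in
$L^2$. An expansion in eigenfunctions gives Duhamel's formula and, for every bounded real
function $A$ of $\Delta$,
\begin{equation}\label{quad}
d\la Av,v\ra=\Big(2\la Av,F^v\ra+\sum_j\la AG_j^v,G_j^v\ra\Big)dt
+2\sum_j\la Av,G_j^v\ra\,d\beta_j .
\end{equation}
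Taking $A=1$ shows that solutions satisfy $|u(t)|_2=|u_0|_2$.

\subsection{The variance of the noise}
When $d=3$ we fix $\delta\in(0,1)$ so small that $3\sigma\delta\le2-3\sigma$ in Case 2, and
$\delta\le s-1$ under the last option of Assumption \ref{ass:W}. Let $\kappa(x,y)$ be the
kernel of $\Lambda^{-2}$ if $d=2$, and of $\Lambda^{-2-\delta}$ if $d=3$. It is a multiple of
$\int_0^\infty t^{\gamma}e^{-t}p_t(x,y)\,dt$, where $p_t$ is the heat kernel and
$\gamma\ge0$. This formula and the Gaussian bounds on $p_t$ give, with
$r=\operatorname{dist}(x,y)$,
\begin{equation}\label{kappa}
\kappa\asymp1+\log^+(1/r)\ \ (d=2),\qquad \kappa\asymp r^{\delta-1}\ \ (d=3),\qquad
e^{t\Delta}\kappa(\cdot,y)\le e^t\kappa(\cdot,y).
\end{equation}
For a finite positive measure $\mu$ we write $\kappa\mu=\int\kappa(\cdot,y)\,\mu(dy)$.

\begin{lemma}\label{lem:dom}
Let Assumption \ref{ass:W} hold with $\tg$ nonconstant. Then $\fp\le\kappa\mu$ a.e.\ for some
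finite positive measure $\mu$.
\end{lemma}
\begin{proof}
Let $d=2$. The argument is a form of Maz'ya's capacitary inequality \cite{Ma}. Let $h_j$ be
the element of least $H^1$ norm in the closed convex set $\{v\in H^1:v\ge|e_j|\}$. Then
$\|h_j\|_1\le\|e_j\|_1$, and $(h_j,v)_{H^1}\ge0$ for all $v\ge0$. The distribution
$\mu_j:\varphi\mapsto2(h_j,h_j\varphi)_{H^1}$ is therefore a positive measure, of mass
$2\|h_j\|_1^2$. Expanding the product gives
$(1-\Delta)h_j^2=\mu_j-2|\nabla h_j|^2-h_j^2$. Hence $e_j^2\le h_j^2\le\kappa\mu_j$, and we
take $\mu=\sum\mu_j$.

Let $d=3$. If $\fp$ is bounded, take $\mu=|\fp|_\infty dx$. Otherwise
$e_j=\Lambda^{-1-\delta}k_j$ with $\sum|k_j|_2^2<\infty$. The kernel of $\Lambda^{-1-\delta}$
is at most $Cr^{(\delta-3)/2}r^{(\delta-1)/2}$, and $r^{\delta-3}$ is integrable. By the
Cauchy--Schwarz inequality we can take $\mu=C\sum k_j^2\,dx$.
\end{proof}

We keep this measure $\mu$ from now on, and put $\mu=0$ when $\tg$ is constant.

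\section{Stochastic Morawetz and Strichartz estimates}\label{sec:mor}

\subsection{The deterministic Morawetz estimate}
Let $\chi\ge0$ be a smooth cut-off, equal to $1$ near $0$ and supported below the injectivity
radius. For $y\in M$ and $r=\operatorname{dist}(\cdot,y)$ put $a_y=\chi(r)h(r)$, where
\[
h(r)=r^2\log(1/r)\quad(d=2),\qquad h(r)=r+r^{1+\delta}\quad(d=3).
\]
Define
\[
B_yv=-i(2\nabla a_y\cdot\nabla v+v\Delta a_y),\qquad
\cQ_y(v)=\int\kappa(\cdot,y)|\nabla v|^2+1_{\{d=3\}}\int r^{\delta-3}|v|^2 .
\]

\begin{lemma}\label{lem:mor}
The operator $B_y$ is symmetric on $H^1$. Uniformly in $y$, we have $|B_yv|_2\le C\|v\|_1$
and $\Delta a_y\ge-C$. Moreover $|\Delta a_y|\le C\kappa(\cdot,y)$ if $d=2$, and
$|\Delta a_y|\le C/r$ if $d=3$. For smooth $v$,
\begin{equation}\label{mor}
2\la B_yv,i\Delta v\ra\ge c|v(y)|^2+c\,\cQ_y(v)-C\|v\|_1^2 .
\end{equation}
\end{lemma}
\begin{proof}
In polar coordinates at $y$ we have $dx=r^{d-1}\cJ\,dr\,d\omega$, where $\cJ=1+O(r^2)$ is
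smooth in normal coordinates. Thus $\Delta r=(d-1)/r+\partial_r\log\cJ$, and the last term is
$O(r)$ with bounded gradient. Also $\nabla^2r=r^{-1}(\mathrm{Id}-dr\otimes dr)+O(r)$. Since
$\nabla^2h(r)=h''dr\otimes dr+h'\nabla^2r$, we get near $y$
\begin{align*}
d=2:&\quad \nabla^2a_y=2\log(1/r)\,\mathrm{Id}+O(1),&
\Delta a_y&=4\log(1/r)-4+h'\partial_r\log\cJ,\\
d=3:&\quad \nabla^2a_y\ge(\delta r^{\delta-1}-C)\,\mathrm{Id},&
\Delta a_y&=2/r+(1+\delta)(2+\delta)r^{\delta-1}+h'\partial_r\log\cJ .
\end{align*}
This gives the bounds on $\Delta a_y$. The bound on $B_y$ follows from Hardy's inequality if
$d=3$, and from $H^1\subset L^4$ if $d=2$. Symmetry follows by integration by parts.

We also obtain $\nabla\Delta a_y=-\chi(r)k(r)r^{1-d}\nabla r+O(1)$, where $k=4$ if $d=2$ and
$k=2+(1+\delta)(2+\delta)(1-\delta)r^\delta$ if $d=3$. As $a_y\in W^{3,1}$, integration by
parts yields
\[
2\la B_yv,i\Delta v\ra=4\int\nabla^2a_y(\nabla v,\nabla\bar v)
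+\int\nabla\Delta a_y\cdot\nabla|v|^2 .
\]
The first integral is at least $c\int\kappa(\cdot,y)|\nabla v|^2-C\|v\|_1^2$. Up to
$O(\|v\|_1^2)$, the second equals
\[
-\iint\chi k\cJ\,\partial_r|v|^2\,dr\,d\omega
=k(0)\,|S^{d-1}|\,|v(y)|^2+\iint\partial_r(\chi k\cJ)\,|v|^2\,dr\,d\omega .
\]
Here $\partial_r(\chi k\cJ)=\chi k'\cJ+O(r)$. The error contributes
$O(\int r^{2-d}|v|^2dx)=O(\|v\|_1^2)$. The main term vanishes if $d=2$, and contributes a
positive multiple of $\int\chi r^{\delta-3}|v|^2dx$ if $d=3$.
\end{proof}

\subsection{The stochastic Morawetz estimate}

\begin{proposition}\label{prop:mor}
Let $0\le\nu\in L^1$, $\varpi=\mu+\nu\,dx$ and $B=\int B_y\,\varpi(dy)$. Let $v$ be continuous
in $H^1$, with coefficients that are locally bounded in $H^1$. Then
\[
d\la Bv,v\ra\succeq\Big[c\!\int\nu|v|^2+c\!\int\cQ_y(v)\,\varpi(dy)-C\varpi(M)\|v\|_1^2
+2\la Bv,F^v\ra+\sum_j\la BG^v_j,G^v_j\ra\Big]dt .
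\]
\end{proposition}
\begin{proof}
Apply It\^o's formula to $\la Bv^\eps,v^\eps\ra$ with $v^\eps=e^{\eps\Delta}v$. Since
$B:H^1\to L^2$ is bounded and symmetric, all terms other than
$2\int_0^t\la Bv^\eps,i\Delta v^\eps\ra$ converge as $\eps\to0$, locally uniformly in time
and in probability. So this term converges too, to a continuous adapted process. By
\eqref{mor} and Fatou's lemma, the increments of the limit dominate the time integrals of the
first three terms in the bracket.
\end{proof}

\subsection{Stochastic Strichartz estimates}
Put
\[
b(v)=|v|_\infty^{2\sigma}\quad(d=2),\qquad b(v)=\sum_k|P_kv|_\infty^2\quad(d=3).
\]

\begin{proposition}\label{prop:str}
Let $\tau\le T$ be a stopping time, and suppose that $\|v\|_1+|F^v|_2+|G^v|_2\le R$ on
$[0,\tau]$. If $d=3$, there are $\eps_k\ge0$ with $\sum\eps_k\le C_{R,T}$ and
\begin{equation}\label{str}
\E\int_0^\tau|P_kv|_\infty^2\,dt\le\eps_k+C2^k\,\E\int_0^\tau|P_kG^v|_2^2\,dt .
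\end{equation}
In both dimensions, if also $\|G^v\|_{1/2}\le R$, then $\E\int_0^\tau b(v)\,dt\le C_{R,T}$.
\end{proposition}
\begin{proof}
Continue $v$ after $\tau$ by the free flow. Let $(p,q)=(2,6)$ if $d=3$. If $d=2$, take
$p>\max(2,2\sigma)$ and $1/p+1/q=1/2$. By \cite[Proposition 2.9 and Corollary 2.2]{BGT}, for
every interval $I=[t,t+2^{-k}]$,
\[
|e^{i\,\cdot\,\Delta}P_kw|_{L^p(I;L^q)}\le C|P_kw|_2,\qquad
|P_kw|_\infty\le C2^{kd/q}|P_kw|_q .
\]
Insert these bounds in Duhamel's formula on $I$. For the stochastic convolution, use
Burkholder's inequality in the martingale type $2$ space $L^p(I;L^q)$, as in
\cite[Theorem 3.10]{BM}. Then $\alpha_k(t):=\E\int_I|P_kv|_\infty^p$ satisfies
\[
\alpha_k(t)\le C2^{kpd/q}\,\E\Big[|P_kv(t)|_2^p
+\Big(2^{-k}\!\int_I|P_kF^v|_2^2\Big)^{p/2}+\Big(\int_I|P_kG^v|_2^2\Big)^{p/2}\Big].
\]
Moreover $\E\int_0^T|P_kv|_\infty^p\le\alpha_k(0)+2^k\int_0^T\alpha_k(t)\,dt$. If $d=3$, then
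$pd/q=1$, and we obtain \eqref{str} with
\[
\eps_k=C\,\E\Big[2^k|P_kv(0)|_2^2+\int_0^{T+1}\big(4^k|P_kv|_2^2+|P_kF^v|_2^2\big)dt\Big].
\]
Summation in $k$ gives the last claim. If $d=2$ and $\|G^v\|_{1/2}\le R$, then $pd/q=p-2$ and
the bracket is at most $C2^{-kp}$. Thus $\E\int_0^T|P_kv|_\infty^p\le C2^{-k}$, and we sum by
Minkowski's inequality.
\end{proof}

\section{Stability and pathwise uniqueness}\label{sec:stab}

Let $\tau\le T$ be a stopping time. An adapted process $u$, weakly continuous in $H^1$, is
called an \emph{$\eps$-solution of size $R$} if on $[0,\tau]$ its coefficients satisfy
\[
\|u\|_1+|F^u|_2+\|G^u\|_{1/2}\le R,\qquad \|F^u-F(u)\|_{-1}+|G^u-G(u)|_2\le\eps .
\]

\begin{proposition}\label{prop:stab}
Let Assumption \ref{ass:W} hold and fix $R,T,\eta>0$. Then
$\PP(\sup_{t\le\tau}|u-v|_2>\eta)\to0$ as $\eps\to0$, uniformly over $\tau\le T$ and over all
$\eps$-solutions $u,v$ of size $R$ with $|u(0)-v(0)|_2\le\eps$.
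\end{proposition}
\begin{proof}
Constants may depend on $R$ and $T$, and $\eps\le1$. Put $w=u-v$, $X=|w|_2^2$,
$I=\int\fp|w|^2$ and $b=1+b(u)+b(v)$. By Proposition \ref{prop:str},
$\E\int_0^\tau b\,dt\le C$. Let $\omega(x)=x\log(C_0/x)$, with $C_0$ so large that all
arguments of $\omega$ below lie in $[0,C_0/3]$. There $\omega$ is increasing and
$\omega(x)\ge x$.

\smallskip\noindent\textbf{Step 1.} By \eqref{quad},
\[
dX\preceq C\Big[\int(1+|u|^{2\sigma}+|v|^{2\sigma})|w|^2+I+\eps\Big]dt .
\]
The term $I$ comes from $|G(u)-G(v)|_2^2-\la w,\fp(m(u)-m(v))\ra$, so it is absent when $\tg$
is constant. If $d=2$, the integral is at most $bX$. If $d=3$, then for every $n$
\[
\int|u|^2|w|^2\le2|u_{\le n}|_\infty^2X+2|u_{>n}|_4^2|w|_4^2\le C(n+1)\,bX+C2^{-n/2},
\]
and we take the least $n$ with $2^{-n/2}\le X$. The same applies to $v$. In both dimensions,
\begin{equation}\label{dX}
dX\preceq C\,[\,b\,\omega(X)+I+\eps\,]\,dt .
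\end{equation}

\smallskip\noindent\textbf{Step 2.} We remove $I$ when $\tg$ is not constant. Let
$\zeta=\Lambda^{-1}w$, so that $w=\Lambda^{-2}w-\Lambda^{-1}\operatorname{div}\nabla\zeta$.
The operator $\Lambda^{-1}\operatorname{div}$ is pseudodifferential of order $0$, hence
bounded on $L^2$ with any Muckenhoupt $A_2$ weight \cite[Chapters V--VII]{St}. By
\eqref{kappa}, the $\kappa(\cdot,y)$ are $A_2$ weights uniformly in $y$. Since also
$|\Lambda^{-2}w|_\infty\le C|w|_2$, Lemma \ref{lem:dom} gives
\[
I\le\int\kappa\mu\,|w|^2\le C\int\cQ_y(\zeta)\,\mu(dy)+CX .
\]
Apply Proposition \ref{prop:mor} to $\zeta$, with $\nu=0$. We have $\|\zeta\|_1^2=X$, and by
Lemma \ref{lem:nem},
\[
|F^\zeta|_2+|G^\zeta|_2\le C(X^{1/2}+\eps),\qquad \|G^\zeta\|_1\le C(I^{1/2}+\eps).
\]
Since $X$ and $I$ are bounded, Young's inequality and \eqref{quad} give
\[
d\la B\zeta,\zeta\ra\succeq(cI-CX-C\eps)\,dt,\qquad d|\zeta|_2^2\preceq C(X+\eps)\,dt .
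\]
Put $Y=X-K\la B\zeta,\zeta\ra+K'|\zeta|_2^2$. First choose $K$ so large that $cKI$ absorbs
the term $CI$ in \eqref{dX}. As $|\la B\zeta,\zeta\ra|\le CX^{1/2}|\zeta|_2$, we can then
choose $K'$ so that $X/2\le Y\le CX$. If $\tg$ is constant, put $Y=X$. In all cases
\[
dY\preceq C[\,b\,\omega(Y)+\eps\,]\,dt\preceq Cb\,\omega(Y+\eps)\,dt .
\]

\smallskip\noindent\textbf{Step 3.} The function $\Theta(y)=\int_0^ydx/\omega(x+\eps)$ is
increasing and concave, so $d\Theta(Y)\preceq Cb\,dt$. Also $\Theta(Y(0))\le Y(0)/\eps\le C$.
Stopping when $X$ reaches $\eta^2$, we get
\[
\Theta(\eta^2/2)\;\PP\Big(\sup_{t\le\tau}X>\eta^2\Big)\le C .
\]
Since $\int_0dx/\omega(x)=\infty$, we have $\Theta(\eta^2/2)\to\infty$ as $\eps\to0$.
\end{proof}

\section{Existence of a global solution}\label{sec:glob}

\subsection{The regularized energy}
In this subsection we only use $\fp\in L^3$. Let $\Psi(r)=\int_0^r\tf$ and
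\[
V(u)=\tfrac12\int\Psi(|u|^2),\qquad H(u)=\tfrac12|\nabla u|_2^2+V(u).
\]
The function $V$ is $C^2$ on $H^1$, with $V'=f$. The resolvent $S_n=(1-4^{-n}\Delta)^{-1}$ has
a nonnegative symmetric kernel and $S_n1=1$. Put $A_n=-\Delta S_n=4^n(1-S_n)$ and
$\partial u=u(x)-u(y)$. Then
\[
\cE_n(u,v):=\la A_nu,v\ra=\iint\Re(\partial u\,\overline{\partial v})\,d\pi_n,\qquad
d\pi_n=\tfrac12\,4^nS_n(x,y)\,dx\,dy,
\]
and $\cE_n(u):=\cE_n(u,u)$ increases to $|\nabla u|_2^2$. Hence
$H_n(u):=\frac12\cE_n(u)+V(S_nu)\to H(u)$ for $u\in H^1$. We shall also use
\[
\Gamma^2=\sum_j(\partial e_j)^2,\qquad \fr_n(x)=\tfrac12\,4^n\!\int S_n(x,y)\Gamma(x,y)^2dy,
\qquad\text{so that }\int\fr_n=\sum_j\cE_n(e_j).
\]

\begin{lemma}\label{lem:en}
Let $u$ be a local solution and $G_j=G_j(u)$. Then
\[
dH_n(u)=\big(\Phi_n+\tfrac12D_n+\cR_n\big)dt
+\sum_j\big(\cE_n(u,G_j)+\la f(S_nu),S_nG_j\ra\big)d\beta_j,
\]
where
\begin{gather*}
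\Phi_n=\la A_nu,i(f(S_nu)-f(u))\ra,\qquad D_n=\sum_j\cE_n(G_j)-\cE_n(u,\fp\,m(u)),\\
\cR_n=\la f(S_nu),S_nF(u)\ra+\tfrac12\sum_j\la f'(S_nu)S_nG_j,S_nG_j\ra .
\end{gather*}
If $\|u\|_1\le R$, then $|\cR_n|+\sum_j\la f(S_nu),S_nG_j\ra^2\le C_R$.
\end{lemma}
\begin{proof}
Use \eqref{quad} with $A=A_n$, and It\^o's formula in $H^1$ for $V(S_nu)$. The terms
$\la A_nu,-if(u)\ra$ and $\la f(S_nu),i\Delta S_nu\ra$ add up to $\Phi_n$. The bounds follow
from Lemma \ref{lem:nem}, from $|f'(S_nu)|_3\le C_R$, and from
$\sum_j|S_nG_j|^2\le S_n(\fp|g(u)|^2)$, which is bounded in $L^{3/2}$.
\end{proof}

With $z=u-S_nu$ we have $|\Phi_n|\le C\Phi_n^*$, where
\[
\Phi_n^*=4^n\int\big(1+|u|^{2\sigma}+|S_nu|^{2\sigma}\big)|z|^2 .
\]
Since $S_n$ is a contraction on every $L^q$, for $d=3$ and every $k$ we have
\begin{equation}\label{split}
\Phi_n^*\le C4^n\big[(1+|u_{\le k}|_\infty^2)|z|_2^2+|u_{>k}|_4^2|z|_4^2\big].
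\end{equation}

\begin{lemma}\label{lem:flux}
If $\|u\|_1\le R$, then $\sum_{n\ge1}n^{-1}\Phi_n^*\le C_R(1+b(u))$. Consequently, if
$\|u\|_1\le R$ on $[0,\tau]$ and $\E\int_0^\tau(1+b(u))\,dt<\infty$, then
$\E\int_0^\tau\Phi_n^*\,dt\to0$ along a subsequence.
\end{lemma}
\begin{proof}
Let $c_k=2^k|P_ku|_2$ and $\gamma_n=\sum_k2^{-|k-n|/2}c_k^2$, so that
$\sum\gamma_n\le CR^2$. The spectral theorem gives $|P_kz|_2\le C2^{-n-|k-n|}c_k$, hence
$4^n|z|_2^2\le C\gamma_n$. This settles the case $d=2$. If $d=3$, then
$|u_{\le n}|_\infty^2\le(n+1)b(u)$ and $|P_kz|_\infty\le2|P_ku|_\infty\le2b(u)^{1/2}$.
Interpolating between $L^2$ and $L^\infty$,
\[
(|u_{>n}|_4+|z|_4)^4\le Cb(u)\Big(\sum_k\big(2^{-n-|k-n|}c_k\big)^{1/2}\Big)^4
\le Cb(u)\,4^{-n}\gamma_n .
\]
So \eqref{split} with $k=n$ gives $\Phi_n^*\le C(1+nb(u))\gamma_n$. The last assertion holds
because $\sum1/n=\infty$.
\end{proof}

\subsection{The truncated equation and the Lyapunov function}\label{sec:lyap}
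Let Assumption \ref{ass:W} hold. Fix a smooth, concave, nondecreasing $\theta$ with
$\theta(r)=r$ on $[0,1]$ and $\theta$ constant on $[2,\infty)$. For $l\ge1$ put
\[
\theta_l(r)=l\theta(r/l),\qquad \tf^l=\tf\circ\theta_l,\qquad
e_j^l=1_{\{j\le l\}}e^{\Delta/l}e_j .
\]
Objects built from $\tf^l$ and $e^l_j$ carry the superscript $l$. We have
$|\fq^l|_1\le|\fq|_1$. If $\tg$ is not constant, then
$\fp^l\le e^{\Delta/l}\fp\le3\kappa\mu$ by \eqref{kappa}.

The maps $F^l,G^l$ are Lipschitz on $L^2$ and of linear growth on $H^1$. The Picard iterates
of the truncated equation therefore converge in $L^2(\Omega;C([0,T];L^2))$ and are bounded in
$L^2(\Omega;L^\infty(0,T;H^1))$. Their limit $u^l$ is a global solution with initial value
$u_0$. It is continuous in $H^1$ by Duhamel's formula, and it preserves the mass.

For $u\in H^1$ put $\rho=|u|^2$ and $\cN=3+\|u\|_1^2+\int\rho\,\theta_l(\rho)^\sigma$.

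\begin{lemma}\label{lem:nl}
Let $|u|_2=|u_0|_2$ and $\eps>0$. With constants independent of $l$ and $y$,
\[
c\cN-C\le H^l(u)\le C\cN,\qquad
\la B_yu,-if^l(u)\ra\ge-\eps\cQ_y(u)-C_\eps\,\cN\log\cN .
\]
\end{lemma}
\begin{proof}
Let $\Pi(r)=r\tf^l(r)-\Psi^l(r)$. Then $|\Psi^l(r)|+|\Pi(r)|\le Cr(1+\theta_l(r)^\sigma)$,
which gives $H^l\le C\cN$. Integration by parts gives
\[
\la B_yu,-if^l(u)\ra=\int\Pi(\rho)\,\Delta a_y .
\]

\emph{Case 1.} By concavity, $\theta_l(t)\ge t\theta_l(r)/r$ for $t\le r$, and
$r\theta_l'(r)\le\theta_l(r)$. The first fact gives
$\Psi^l(r)\ge cr\theta_l(r)^\sigma-Cr$, hence the lower bound on $H^l$. Since $t\tf'(t)$ is
bounded below, the second gives $\Pi'(r)=r\theta_l'(r)\tf'(\theta_l(r))\ge-C$. So
$\Pi(r)\ge-Cr$, and as $\Delta a_y+C\ge0$,
\[
\int\Pi(\rho)\Delta a_y\ge-C\int(\Delta a_y+C)\rho-C\int|\Pi(\rho)|\ge-C\cN .
\]

\emph{Cases 2 and 3: the bound on $H^l$.} The Gagliardo--Nirenberg inequality gives
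$\int\rho^{\sigma+1}\le C\|u\|_1^{d\sigma}$, which suffices in Case 2. In Case 3, recall
Weinstein's inequality $|v|_4^2\le\sqrt2\,|Q|_2^{-1}|v|_2|\nabla v|_2$ on $\R^2$ \cite{We}.
Given $\eta>0$, take smooth $\chi_k$ with $\sum\chi_k^2=1$, supported in charts where this
inequality holds up to a factor $1+\eta$. Then
\[
|u|_4^2\le\sum_k|\chi_ku|_4^2
\le(1+\eta)\sqrt2\,|Q|_2^{-1}|u|_2\big(|\nabla u|_2^2+C_\eta|u|_2^2\big)^{1/2}.
\]
As $\Psi^l(r)\ge-\frac12(|\lambda|+\eta)r^2-C_\eta r$, the lower bound follows for small
$\eta$.

\emph{Cases 2 and 3: the second estimate.} We must bound
$\int|\Delta a_y|\,|u|^{2\sigma+2}$. If $d=2$, then $\sigma\le1$, and splitting at
$r=\cN^{-2}$ gives
\[
\int\kappa(\cdot,y)|u|^4\le C|u|_4^4\log\cN+|\kappa(\cdot,y)1_{\{r<\cN^{-2}\}}|_2\,|u|_8^4
\le C\cN\log\cN .
\]
If $d=3$, put $\gamma=1-\frac32\sigma(1-\delta)$. Then $0<\gamma\le2-3\sigma$ by the choice
of $\delta$. Sobolev's inequality gives $|r^{(\delta-1)/2}u|_6^2\le C\cQ_y(u)$. By the
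inequalities of H\"older, Hardy and Young,
\[
\int\frac{|u|^{2\sigma+2}}r
\le|r^{(\delta-1)/2}u|_6^{3\sigma}\,|u/r|_2^\gamma\,|u|_2^{2-\sigma-\gamma}
\le C\cQ_y(u)^{3\sigma/2}\cN^{1-3\sigma/2}\le\eps\cQ_y(u)+C_\eps\cN .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $T>0$ and $0\le\nu\in L^1$. Put $\mathcal D(u)=\int(\nu|u|^2+\kappa\mu\,|\nabla u|^2)$.
The random variables $\int_0^T\mathcal D(u^l)\,dt$ are bounded in probability, and
\begin{equation}\label{tail}
\PP\Big(\sup_{t\le T}\|u^l(t)\|_1>R\Big)\le\frac C{\log R}\qquad(R\ge2,\ l\ge1).
\end{equation}
The constant $C$ depends on $u_0$ only through an upper bound for $\|u_0\|_1$ and, in Case 3,
a lower bound for $|Q|_2^2-|\lambda||u_0|_2^2$.
\end{proposition}
\begin{proof}
Write $u=u^l$ and $h_j=e_j^l\tg(|u|^2)$. Then $G_j^l=-ih_ju$ and
$\fp^lm(u)=\sum h_j^2u$, and both belong to $H^1$. Let $n\to\infty$ in Lemma \ref{lem:en} for
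the truncated equation. Since $f^l$ is Lipschitz, $|\Phi_n|\le C4^n|u-S_nu|_2^2\to0$
boundedly. Next,
$\cR_n\to-\frac12\int\tf^l\rho\sum h_j^2+\frac12\int\tf^l\rho\sum h_j^2=0$. Finally
\[
D_n\to\sum_j\big(|\nabla(h_ju)|_2^2-\la\nabla u,\nabla(h_j^2u)\ra\big)
=\sum_j\int\rho\,|\nabla h_j|^2 .
\]
Because $\tg$ and $r\tg'$ are bounded, we obtain
\begin{equation}\label{dH}
dH^l(u)\preceq C\int\big(\fq^l|u|^2+\kappa\mu\,|\nabla u|^2\big)\,dt .
\end{equation}
This includes the case of constant $\tg$, where $\nabla h_j=\tg\nabla e_j^l$.

Now apply Proposition \ref{prop:mor} with $\varpi=\mu+(\fq^l+\nu)\,dx$, whose mass is bounded
in $l$. The It\^o correction cancels, because
\[
\la B_y(h_ju),h_ju\ra=2\int h_j^2\,\nabla a_y\cdot\Im(\bar u\nabla u)=\la B_yu,h_j^2u\ra .
\]
By Lemma \ref{lem:nl} with $\eps$ small,
\begin{equation}\label{dB}
d\la Bu,u\ra\succeq\Big[c\int\fq^l|u|^2+c\,\mathcal D(u)-C\cN\log\cN\Big]dt .
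\end{equation}
Put $L=H^l(u)-K\la Bu,u\ra+K'$. Choose $K$ so large that $K$ times \eqref{dB} absorbs
\eqref{dH}. Since $|\la Bu,u\ra|\le C\cN^{1/2}$, we can then choose $K'$ so that $L\ge3$ and
$L\asymp\cN$. We get $dL\preceq(CL\log L-\mathcal D(u))\,dt$. Hence
\[
U_t=e^{-Ct}\log L_t+\int_0^te^{-Cs}\,\frac{\mathcal D(u(s))}{L_s}\,ds
\]
is a nonnegative local supermartingale, and $\PP(\sup_tU_t>x)\le x^{-1}\log L_0$. On the
complementary event, $\log L\le e^{CT}x$ on $[0,T]$ and
$\int_0^T\mathcal D(u)\,dt\le e^{CT}x\sup_{t\le T}L_t$. Both claims follow.
\end{proof}

\subsection{The global solution}\label{sec:exist}

\begin{theorem}\label{thm:main}
Let $d\in\{2,3\}$ and $u_0\in H^1(M)$, and let Assumptions \ref{ass:g}, \ref{ass:f} and
\ref{ass:W} hold.
\begin{enumerate}
\item[(i)] Equation \eqref{snls} has a global solution $u$ with paths a.s.\ in
$C([0,\infty);H^1(M))$. Every local solution coincides with $u$ on its interval of
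definition.
\item[(ii)] The mass is conserved, and $u$ satisfies \eqref{tail} with the same constant.
\item[(iii)] If the initial data converge in $H^1$ to $u_0$, then the solutions converge to
$u$ in probability in $C([0,T];H^s)$, for all $T>0$ and $s<1$.
\end{enumerate}
\end{theorem}
\begin{proof}
\textbf{Step 1: uniqueness.} By Lemma \ref{lem:nem}, a solution stopped at $\tau_R\wedge T$
is an $\eps$-solution of size $C_R$ for every $\eps$. So uniqueness follows from Proposition
\ref{prop:stab}. In the same way, (iii) follows from (ii), that proposition and interpolation.

\smallskip\noindent\textbf{Step 2: existence.} We have $\sum_j\|e^l_j-e_j\|_1^2\to0$, hence
$|\fp^l-\fp|_3\to0$. Also $|f^l(z)-f(z)|\le Cl^{-1/2}|z|^{2\sigma+2}$, and $|u|^{2\sigma+2}$
is bounded in $L^{6/5}$ on balls of $H^1$. So, as long as $\|u^l\|_1\le R$, the process $u^l$
is an $\eps_l$-solution of size $C_R$, where $\eps_l\to0$ for fixed $R$. By Propositions
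\ref{prop:stab} and \ref{prop:apriori}, $u^l$ converges in probability in $C([0,T];L^2)$ for
every $T$, to an adapted process $u$.

The functionals $\sup_{t\le T}\|u\|_1$ and
$\sup_{t\le T}\|u\|_1+\int_0^T\mathcal D(u)\,dt$ are lower semicontinuous on $C([0,T];L^2)$.
Therefore $u$ satisfies \eqref{tail} and is weakly continuous in $H^1$. Moreover, for each
$0\le\nu\in L^1$,
\begin{equation}\label{smooth}
\int_0^T\!\!\int\big(\nu|u|^2+\kappa\mu\,|\nabla u|^2\big)\,dx\,dt<\infty\quad\text{a.s.}
\end{equation}
By Lemma \ref{lem:nem} we can pass to the limit in the equation, so $u$ is a global solution.

\smallskip\noindent\textbf{Step 3: bounds on the noise terms.} Let $\tau=\tau_R\wedge T$. By
Proposition \ref{prop:str} and Lemma \ref{lem:flux}, we may restrict $n$ to a subsequence
along which $\E\int_0^\tau|\Phi_n|\,dt\to0$. We claim that along a further subsequence
\begin{equation}\label{dom}
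|D_n|+\sum_j\cE_n(u,G_j)^2\le C\cA\quad\text{on }[0,\tau],
\end{equation}
where $\cA=1+\mathcal D(u)$ for a suitable $\nu$.

Suppose first that $\tg$ is not constant, and take $\nu=\fq$. Then
$\sum_j\cE_n(G_j)\le\sum_j|\nabla G_j|_2^2\le C\cA$, and this also bounds the second term of
\eqref{dom}. Next,
$|\nabla(\fp m(u))|\le C\fp^{1/2}(\fq^{1/2}|u|+\fp^{1/2}|\nabla u|)$, so
\[
|\cE_n(u,\fp m(u))|=|\la\nabla S_nu,\nabla(\fp m(u))\ra|
\le C\cA^{1/2}\Big(\int\kappa\mu\,|\nabla S_nu|^2\Big)^{1/2}.
\]
We use the Bakry--\'Emery bound $|\nabla e^{t\Delta}u|^2\le e^{Ct}e^{t\Delta}|\nabla u|^2$
\cite[Section 3.2]{BGL} and the formula $S_n=\int_0^\infty e^{-t}e^{4^{-n}t\Delta}dt$. With
\eqref{kappa} they give $\int\kappa\mu\,|\nabla S_nu|^2\le2\int\kappa\mu\,|\nabla u|^2$ for
large $n$. This proves \eqref{dom}.

Suppose now that $\tg$ is constant. From
$\partial(e_ju)=u(x)\,\partial e_j+e_j(y)\,\partial u$ we compute
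\[
D_n=\tg^2\iint\Gamma^2\Re\big(u(x)\bar u(y)\big)\,d\pi_n,\qquad
|\cE_n(u,G_j)|\le|\tg|\iint|\partial e_j|\,|u(x)|\,|\partial u|\,d\pi_n .
\]
So the left side of \eqref{dom} is at most $C_R\int\fr_n|u|^2$. For finitely many smooth
$e_j$, we have $\fr_n=\sum_j(\frac12\Delta S_n(e_j^2)-e_j\Delta S_ne_j)\to\fq$ in $L^1$. This
convergence extends to all $H^1$-valued $W$, because $\fr_n^{1/2}$ is pointwise a seminorm in
$(e_j)$ and $|\fr_n|_1\le|\fq|_1$. Along a subsequence we thus have $\fr_n\le\nu$ for some
$\nu\in L^1$, and \eqref{dom} follows.

\smallskip\noindent\textbf{Step 4: continuity.} By \eqref{smooth}, it is enough to work up to
the time $\tau'\le\tau$ at which $\int_0^t\cA$ reaches a large constant. By \eqref{dom}, the
processes $\cA^{-1/2}(\frac12D_n+\cR_n)$ and the stochastic integrands in Lemma \ref{lem:en}
are bounded in $L^2(dt\otimes d\PP)$ on $[0,\tau']$. By Mazur's lemma, suitable convex
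combinations of tails of this sequence converge strongly. By the Cauchy--Schwarz and Doob
inequalities, the same combinations of the continuous processes $H_n(u(t\wedge\tau'))$
converge uniformly in $t$, in $L^1(\Omega)$. Their pointwise limit is $H(u(t\wedge\tau'))$,
which is therefore a.s.\ continuous.

The process $V(u(t))$ is continuous, since $u$ is weakly continuous in $H^1$ and
$H^1\subset L^{2\sigma+2}$ compactly. Hence $\|u(t)\|_1$ is continuous. Together with weak
continuity this gives continuity in $H^1$.
\end{proof}

\section{Optimality of the assumptions on the noise}\label{sec:opt}

\subsection{The $H^1$ regularity is necessary}

\begin{theorem}\label{thm:nec}
Suppose that $\fp\in L^\infty$ and that $|g(z)|\ge c_1(|z|-c_2)$ for all $z$, where $c_1>0$
and $c_2\ge0$. Let $u_0$ be a constant with $|u_0|>c_2$. If \eqref{snls} has a local solution
$(u,\tau)$ with $\PP(\tau>0)>0$, then $W$ is $H^1$-valued.
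\end{theorem}
\begin{proof}
After decreasing $\tau$, we may assume that $\tau\le1$, that $\|u\|_1\le R$ on $[0,\tau]$,
and that $\PP(\tau>t_0)>0$ for some $t_0>0$.

\smallskip\noindent\textbf{Step 1.} We show that, for some $c>0$,
\begin{equation}\label{low}
\E\int_0^\tau|g(u(t,x))|^2dt\ge c\quad\text{for a.e. }x .
\end{equation}
For $0<\eta\le1$ let $u_\eta=\eta^{-1}\int_0^\tau e^{-t/\eta}u\,dt$. The equation gives
\[
(1-i\eta\Delta)(u_\eta-u_0)=-e^{-\tau/\eta}u(\tau)+\int_0^\tau e^{-t/\eta}F(u)\,dt
+\sum_j\int_0^\tau e^{-t/\eta}G_j(u)\,d\beta_j .
\]
On $\{\tau>t_0\}$ the first term is $O(e^{-t_0/\eta})$ in $L^6$. The second is $O(\eta)$ in
$L^2$. The third is $O(\eta^{1/2})$ in $L^2(\Omega;L^6)$, by Burkholder's inequality and the
boundedness of $\fp$. The heat semigroup is bounded and analytic on $L^q$, so the
Gagliardo--Nirenberg inequality gives
$|(1-i\eta\Delta)^{-1}v|_\infty\le C\eta^{-3/(2q)}|v|_q$ for $q=2,6$. Hence
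$1_{\{\tau>t_0\}}|u_\eta-u_0|_\infty\to0$ in $L^2(\Omega)$ as $\eta\to0$.

Fix $\eta$ and $c_3>0$ such that, with positive probability, $|u_\eta|\ge c_2+c_3$ on all of
$M$. On that event $\eta^{-1}\int_0^\tau e^{-t/\eta}|g(u(t,x))|\,dt\ge c_1c_3$ for a.e.\ $x$.
The Cauchy--Schwarz inequality gives \eqref{low}.

\smallskip\noindent\textbf{Step 2.} Since $\fp$ is bounded, $|\partial\fp|\le C\Gamma$.
Therefore
\[
\Big|\Big(\sum_j|\partial G_j|^2\Big)^{1/2}-\Gamma|g(u(x))|\Big|\le C|\partial u|,\qquad
|\partial(\fp\,m(u))|\le C\Gamma|g(u(x))|+C|\partial u| .
\]
With $X_n=\int\fr_n|g(u)|^2$, this gives $D_n\ge\frac12X_n-C$ and
$\sum_j\cE_n(G_j)\le2X_n+C$. Take expectations in Lemma \ref{lem:en} and use \eqref{low}:
\begin{equation}\label{boot}
\sum_j\cE_n(e_j)+\E\int_0^\tau\sum_j\cE_n(G_j)\,dt\le C+C\,\E\int_0^\tau\Phi_n^*\,dt .
\end{equation}
It suffices to prove that $\E\int_0^\tau b(u)\,dt<\infty$. Indeed, by Lemma \ref{lem:flux}
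the right side of \eqref{boot} is then bounded along a subsequence, so that
$\sum|\nabla e_j|_2^2<\infty$.

\smallskip\noindent\textbf{Step 3.} We use $|P_nv|_2^2\le C4^{-n}\cE_n(v)$ for $n\ge1$. Recall
that $z=u-S_nu$ satisfies $|z|_2\le C2^{-n}$ and $\|z\|_1\le C$.

If $d=2$, then $\Phi_n^*\le C4^n|z|_{5/2}^2\le C4^{n/5}$. By \eqref{boot}, $W$ is
$H^{3/4}$-valued. As $H^{3/4}\cdot H^1\subset H^{1/2}$, the norm $\|G(u)\|_{1/2}$ is bounded,
and Proposition \ref{prop:str} applies.

If $d=3$, then $\Phi_n^*\le C4^n|z|_3^2\le C2^n$. By \eqref{boot} and \eqref{str},
$\E\int_0^\tau|P_ku|_\infty^2\,dt\le C$ for all $k$. Now \eqref{split} with $k=4n$ gives
$\Phi_n^*\le C(1+|u_{\le4n}|_\infty^2)$, so $\E\int_0^\tau\Phi_n^*\,dt\le Cn^2$. Using
\eqref{boot} again, $\E\int_0^\tau|P_kG|_2^2\,dt\le C(1+k^2)4^{-k}$. The right side of
\eqref{str} is then summable in $k$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:nec} combine into a characterization.

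\begin{corollary}
Let $d\in\{2,3\}$, let $f$ be as in Case 1 or 2, and suppose that $\fp\in L^\infty$ and
$\liminf_{r\to\infty}|\tg(r)|>0$. Then \eqref{snls} has a global solution for every
$u_0\in H^1$ if and only if $W$ is $H^1$-valued.
\end{corollary}

\subsection{Norm inflation on the three-dimensional sphere}
We finally show that the extra condition for $d=3$ in Assumption \ref{ass:W} cannot be
dropped. As in the deterministic instability result \cite{BGT2}, we use spherical harmonics
that concentrate on a great circle. On $S^3=\{(z_1,z_2)\in\mathbb C^2:|z_1|^2+|z_2|^2=1\}$ put
$r=|z_2|$, and take
\[
f=0,\qquad \tg(t)=\frac{t-1}{t+1},\qquad W=e_1\beta,\qquad e_1=(\log(2/r))^{1/3}.
\]
The volume element is $r\,dr\,d(\arg z_1)\,d(\arg z_2)$ and $|\nabla r|\le1$, so
$e_1\in H^1$. The constant $1$ is a solution.

\begin{theorem}\label{thm:ex}
For every large $K$ there is a smooth $u_0$ with $\|u_0-1\|_1=1/K$ and the following
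property. Every local solution $(u,\tau)$ with $\|u\|_1\le K$ on $[0,\tau]$ satisfies
$\PP(\tau\ge1/K)\le300/K$. In particular, Theorem \ref{thm:main}(ii) fails for this
$H^1$-valued noise.
\end{theorem}
\begin{proof}
Fix $K$; the integer $N$ will tend to infinity. Let $Y$ be $\Re z_1^N$ normalized in $L^2$.
Then $-\Delta Y=\lambda_NY$ with $\lambda_N=N(N+2)$, and $Y^2\le CNe^{-Nr^2}$. Put
\[
\ell=(\tfrac12\log N)^{1/3},\qquad t_N=K/\ell^2,\qquad \eps=\frac1{K(N+1)},\qquad
u_0=1+\eps Y .
\]
Since $|e_1-\ell|\le\ell^{-2}|\log2-\frac12\log(Nr^2)|$, we have $|(e_1-\ell)Y|_2\le C$. Hence
also $|e_1Y^2|_2^2\le CN\ell^2$.

\smallskip\noindent\textbf{Step 1: an amplitude equation.} Let $\alpha=|\alpha|e^{i\vartheta}$
solve
\[
d\alpha=-i\lambda_N\alpha\,dt-i\ell\,\Re\alpha\,d\beta,\qquad\alpha(0)=1 .
\]
This equation is real linear, so $\alpha$ never vanishes. It\^o's formula gives
$\E|\alpha(t)|^4\le C_K$ for $t\le t_N$, and
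\begin{align*}
d\log|\alpha|&=\tfrac12\ell^2\cos^2\vartheta\cos2\vartheta\,dt
-\ell\cos\vartheta\sin\vartheta\,d\beta,\\
d\vartheta&=-\lambda_N\,dt-\tfrac12\ell^2\cos^2\vartheta\sin2\vartheta\,dt
-\ell\cos^2\vartheta\,d\beta .
\end{align*}
The function $\cos^2\vartheta\cos2\vartheta-\frac14$ has mean zero, so it has a periodic
primitive $h$. It\^o's formula for $h(\vartheta)$ shows that
$\int_0^{t_N}h'(\vartheta)\,dt$ is $O((1+K)/\lambda_N)$ in $L^2(\Omega)$. So for large $N$
the $L^2(\Omega)$ norm of $\log|\alpha(t_N)|-K/8$ is at most $\sqrt K$, and
\begin{equation}\label{grow}
\PP\big(|\alpha(t_N)|\le e^{K/16}\big)\le256/K .
\end{equation}

\smallskip\noindent\textbf{Step 2: comparison.} The process $v=u-1-\eps\alpha Y$ starts from
$0$ and has coefficients
\[
F^v=-\tfrac12e_1^2m(u),\qquad G^v=-i\big(e_1g(u)-\eps\ell\,Y\Re\alpha\big).
\]
The maps $g$ and $m$ are Lipschitz, $g(1+w)=\Re w+O(|w|^2)$ and $m(1+w)=O(|w|^2)$. Hence
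\[
|g(u)-\eps Y\Re\alpha|+|m(u)|\le C|v|+C\eps^2|\alpha|^2Y^2 .
\]
By \eqref{quad}, and since $\eps^2N\ell^2\le1$ for large $N$,
\[
d|v|_2^2\preceq C\Big[\int e_1^2|v|^2+\eps^2(1+|\alpha|^4)\Big]dt .
\]
On $\{r\ge N^{-3}\}$ we have $e_1\le C\ell$. The rest of the integral is at most
\[
|e_1^21_{\{r<N^{-3}\}}|_{3/2}\,|v|_6^2\le C_KN^{-3}(1+|\alpha|^2)\le C_K\eps^2(1+|\alpha|^2).
\]
As $\ell^2t_N=K$, Gronwall's lemma gives $\E|v(t_N\wedge\tau)|_2^2\le C_K\eps^2t_N$.

\smallskip\noindent\textbf{Step 3.} If $\tau\ge t_N$ and $|v(t_N)|_2\le\eps$, then
\[
K\ge\|u(t_N)\|_1\ge(N+1)\Big|\int u(t_N)Y\Big|\ge\frac{|\alpha(t_N)|-1}K .
\]
For large $K$ this forces $|\alpha(t_N)|\le e^{K/16}$. By \eqref{grow} and Step 2,
$\PP(\tau\ge t_N)\le256/K+C_Kt_N$. Since $t_N\to0$, it remains to take $N$ large.
\end{proof}

\end{document}
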